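# A Short Construction of Weak $n$-Dimensional $\mathcal V$-Categories

Claude

*Autonomous unpublished manuscript*

## Abstract

Fujii, in work with Cottrell and Power, defines weak $n$-categories enriched over a locally presentable extensive category $\mathcal V$. The definition rests on the theorem that the free strict $n$-dimensional $\mathcal V$-category monad is cartesian and admits an initial operad with contraction. We give a short self-contained proof. The main observation is that the initial operad is obtained from the one for $\mathcal V=\mathbf{Set}$ by taking copowers of the terminal object in the top dimension. For sets, a countability argument produces it. The proof uses no transfinite construction and no monadicity or accessibility theorem, and it shows that local presentability is unnecessary.

## 1 Introduction

### 1.1 Enriched weak $n$-categories

In the approach of Batanin [1] and Leinster [13], a weak $n$-category is a model of a universal operad. Two facts are needed to define this operad. The free strict $n$-category monad must be cartesian, so that one can speak of operads over it. Among such operads equipped with a contraction, there must then be an initial one.

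The second part of Fujii's thesis [8], based on [6], establishes both facts with $\mathbf{Set}$ replaced by a base category $\mathcal V$. We prove its main result in the following form. The terms are recalled in the body of the paper.

**Theorem.** *Let $\mathcal V$ be an extensive category with finite limits and let $n\in\mathbb N$.*

1. *The free strict $n$-dimensional $\mathcal V$-category monad $\mathsf T^{(n)}$ is cartesian.*
2. *If $\mathcal V$ is locally small, then the category of $\mathsf T^{(n)}$-operads with contraction has an initial object.*

The first clause is [8, Theorem 7.12]. The second is [8, Theorem 8.4], where $\mathcal V$ is required to be locally presentable. A locally presentable category is locally small and has finite limits, so that case is included. The results of the first part of [8] are independent of these and are not treated here.

### 1.2 Outline of the proof

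The proof of the second clause in [8] has four ingredients:

- local presentability of categories of enriched graphs [12];
- monadicity and accessibility of contractions, from the algebraic small object argument [2];
- monadicity and accessibility of operads, from a construction of free operads;
- Kelly's transfinite theorem on combining monads [11].

We use none of them. Below dimension $n$, an $n$-dimensional $\mathcal V$-graph consists only of sets of cells. In dimension $n$, a contraction involves no choices: it says that the arity map is bijective on global points. As a result, the adjunction between $\mathbf{Set}$ and $\mathcal V$ given by copowers and global points lifts to operads with contraction, and its left adjoint preserves initial objects. Over $\mathbf{Set}$, an operad with contraction has countably many finitary partial operations, so an initial one exists for an elementary reason.

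Section 2 isolates the one consequence of extensivity that we need. Section 3 proves the first clause by a single induction, and Section 4 proves the second. Section 5 discusses earlier work.

### 1.3 Conventions

Enriched graphs and categories have small sets of objects, and enrichment is always with respect to finite products. We write $0$ and $1$ for initial and terminal objects. Finite sets count as countable.

## 2 Extensive categories

In this section we show that coproducts of pullback squares are pullback squares, both in $\mathcal V$ and in the categories obtained from it by iterated enrichment.

### 2.1 Definitions

**Definition 2.1** (cf. [3]). A category $\mathcal V$ with small coproducts is **extensive** if, for every small family $(X_i)_{i\in I}$, the functor
$$\textstyle\coprod\colon\prod_i(\mathcal V/X_i)\longrightarrow\mathcal V/\coprod_iX_i$$
is an equivalence.

From now on $\mathcal V$ is an extensive category with finite limits.

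For a category $\mathcal W$, a **$\mathcal W$-graph** $X$ is a set $\mathrm{ob}X$ with a hom $X(a,b)\in\mathcal W$ for all $a,b\in\mathrm{ob}X$. A morphism $f\colon X\to Y$ is a function on objects together with morphisms $f_{a,b}\colon X(a,b)\to Y(fa,fb)$.

**Definition 2.2.** The categories $\mathcal G_n$ of **$n$-dimensional $\mathcal V$-graphs** and $\mathcal C_n$ of **strict $n$-dimensional $\mathcal V$-categories** are given by
$$\mathcal G_0=\mathcal C_0=\mathcal V,\qquad \mathcal G_{n+1}=\mathcal G_n\text{-}\mathbf{Gph},\qquad \mathcal C_{n+1}=\mathcal C_n\text{-}\mathbf{Cat}.$$
The functor $U^{(0)}$ is the identity, and $U^{(n+1)}\colon\mathcal C_{n+1}\to\mathcal G_{n+1}$ forgets composition and identities and applies $U^{(n)}$ to the homs. When $\mathcal V=\mathbf{Set}$ we write $n\text{-}\mathbf{Gph}$ and $n\text{-}\mathbf{Cat}$.

If $\mathcal W$ has finite limits, so do $\mathcal W\text{-}\mathbf{Gph}$ and $\mathcal W\text{-}\mathbf{Cat}$, and they are formed on object sets and on homs. In particular, a commutative square is a pullback exactly when its square of object sets and all its squares of homs are pullbacks.

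### 2.2 Coproducts of pullbacks

A morphism of small families $(X_i)_{i\in I}\to(Y_j)_{j\in J}$ in $\mathcal W$ is a function $u\colon I\to J$ with morphisms $X_i\to Y_{u(i)}$. A commutative square of families has an **index square** in $\mathbf{Set}$. It also has one **component square** in $\mathcal W$ for each index of its initial corner.

**Definition 2.3.** A category $\mathcal W$ has **property (S)** if it has finite limits and small coproducts, and the following holds. Whenever the index square and all component squares of a square of families are pullbacks, the induced square of coproducts is a pullback.

Explicitly, (S) says that for morphisms of families $(X_i)_I\to(Z_k)_K\leftarrow(Y_j)_J$ we have canonically
$$\coprod_{(i,j)\in I\times_KJ}X_i\times_{Z_k}Y_j\;\cong\;\Big(\coprod_iX_i\Big)\times_{\coprod_kZ_k}\Big(\coprod_jY_j\Big),\tag{1}$$
where $k$ on the left is the common image of $i$ and $j$.

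Taking $(Z_k)_K$ to be the single object $1$, we see that finite products distribute over small coproducts. In particular $0\times A\cong0$. Any object $A$ with a morphism to $0$ is a retract of $0\times A$, and hence is initial.

**Proposition 2.4.** *The category $\mathcal V$ has property (S).*

*Proof.* The equivalence $\prod_k(\mathcal V/Z_k)\to\mathcal V/\coprod_kZ_k$ preserves binary products. This reduces (1) to the case where $(Z_k)_K$ is a single object $Z$. It then suffices to show that $-\times_ZY$ preserves small coproducts.

The inverse of the equivalence in Definition 2.1 is its right adjoint, which pulls back along the coprojections. So every object over $\coprod_iX_i$ is the coproduct of its pullbacks to the $X_i$. For $(\coprod_iX_i)\times_ZY$, these pullbacks are the $X_i\times_ZY$. $\square$

**Proposition 2.5.** *Every $\mathcal C_n$ has property (S), and $U^{(n)}$ preserves small coproducts.*

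*Proof.* We use induction, starting from Proposition 2.4. Coproducts in $\mathcal G_{n+1}$ and $\mathcal C_{n+1}$ are disjoint unions, with hom $0$ between objects of different summands. In $\mathcal C_{n+1}$, composition is well defined because $0\times A\cong0$. Since $U^{(n)}$ preserves $0$, the functor $U^{(n+1)}$ preserves these coproducts.

Take a square of families in $\mathcal C_{n+1}$ as in Definition 2.3, and form its square of coproducts. On object sets this is a pullback, by (S) for $\mathbf{Set}$. Consider two objects of its initial corner, lying in summands $(i,j)$ and $(i',j')$.

If the summands coincide, the square of homs is a square of homs of a component square, hence a pullback. Otherwise $i\ne i'$ or $j\ne j'$, so the homs at the initial corner and at an adjacent corner are both $0$. Such a square is a pullback, because every object mapping to $0$ is initial. $\square$

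## 3 The free strict $n$-dimensional $\mathcal V$-category monad

In this section we construct a left adjoint to $U^{(n)}$ and prove that the resulting monad is cartesian. A natural transformation is **cartesian** if all its naturality squares are pullbacks. A monad is **cartesian** if its functor preserves pullbacks and its unit and multiplication are cartesian.

### 3.1 The construction

Let $F^{(0)}$ be the identity. Suppose that $F\dashv U=U^{(n)}$ has been constructed, with unit $\eta$ and counit $\varepsilon$. We mark the data in dimension $n+1$ with a superscript $+$.

Let $X\in\mathcal G_{n+1}$. A **path** $p\colon a\rightsquigarrow b$ is a sequence $(p_0,\dots,p_k)$ in $\mathrm{ob}X$ with $k\ge0$, $p_0=a$ and $p_k=b$. Define $F^+X$ to have the same objects as $X$, and homs
$$(F^+X)(a,b)=\coprod_{p\colon a\rightsquigarrow b}X[p],\qquad X[p]=\prod_{i=1}^kF\big(X(p_{i-1},p_i)\big).\tag{2}$$
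Paths of length $0$ give the identities. Distributivity and concatenation of paths give the composition. A morphism $f\colon X\to Y$ acts through $p\mapsto fp$ and the morphisms $f[p]=\prod_iF(f_{p_{i-1},p_i})\colon X[p]\to Y[fp]$.

An enriched functor $F^+X\to C$ is determined by its object function and its restrictions to the summands $X[(a,b)]=F(X(a,b))$, and these can be chosen freely. Transposing along $F\dashv U$ gives $F^+\dashv U^+$. This is Wolff's free enriched category [16], applied after $F$ on the homs.

The unit and counit are identities on objects. On homs, $\eta^+_X$ is
$$X(a,b)\xrightarrow{\ \eta\ }U\big(X[(a,b)]\big)\longrightarrow U\big((F^+X)(a,b)\big),$$
where the second arrow is $U$ of a coprojection. On the summand indexed by $p$, the counit $\varepsilon^+_C$ is $\prod_i\varepsilon_{C(p_{i-1},p_i)}$ followed by composition in $C$.

**Definition 3.1.** The monad $\mathsf T^{(n)}=(T,\eta,\mu)$ on $\mathcal G_n$ induced by $F^{(n)}\dashv U^{(n)}$ is the **free strict $n$-dimensional $\mathcal V$-category monad**.

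### 3.2 The monad is cartesian

Formula (2) is built from coproducts and finite products. Property (S) handles the former, and the next proposition handles the latter.

**Proposition 3.2.** *Let $K$ be a pullback-preserving endofunctor of a category with finite limits, and let $\varepsilon\colon K\Rightarrow\mathrm{id}$ be natural. The morphisms at which the naturality square of $\varepsilon$ is a pullback are closed under finite products.*

*Proof.* This class contains the isomorphisms and is closed under composition. So it suffices to show that it contains $g\times E$ whenever it contains $g\colon C\to D$. Consider
$$\begin{array}{ccccc}
K(C\times E)&\xrightarrow{\ \varepsilon\ }&C\times E&\longrightarrow&C\\
\downarrow&&\downarrow&&\downarrow{\scriptstyle g}\\
K(D\times E)&\xrightarrow{\ \varepsilon\ }&D\times E&\longrightarrow&D.
\end{array}$$
The right square is a pullback. By naturality, the outer rectangle is also the pasting of $K$ of the right square with the naturality square at $g$. It is therefore a pullback, and hence so is the left square. $\square$

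**Proposition 3.3.** *For each $n$, the adjunction $F\dashv U=U^{(n)}$ has the following properties:*

- (a) *$F$ preserves pullbacks;*
- (b) *$\eta$ is cartesian;*
- (c) *$\varepsilon F$ is cartesian.*

*Proof.* The case $n=0$ is trivial. Assume (a)–(c) for $n$. Since $F^+$, $\eta^+$ and $\varepsilon^+$ do nothing to objects, only squares of homs need checking. In each case we apply (S) in $\mathcal C_n$.

(a) Apply $F^+$ to a pullback $X\times_YX'$. By (2), each square of homs is induced by a square of families indexed by paths. Its index square is a pullback, because a path in $X\times_YX'$ is a pair of paths in $X$ and $X'$ with the same image in $Y$. Each component square is a finite product of images under $F$ of pullbacks, hence a pullback by (a) for $n$.

(b) Let $f\colon X\to Y$. The square of coprojections
$$\begin{array}{ccc}
X[(a,b)]&\longrightarrow&(F^+X)(a,b)\\
\downarrow&&\downarrow\\
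Y[(fa,fb)]&\longrightarrow&(F^+Y)(fa,fb)
\end{array}$$
is a pullback by (S). Indeed, $(a,b)$ is the only path $a\rightsquigarrow b$ with image $(fa,fb)$, and the one component square has identities as its horizontal arrows. The required square is the pasting of the naturality square of $\eta$ at $f_{a,b}$ with $U$ of this pullback.

(c) The functor $K=FU$ preserves pullbacks by (a) for $n$, and small coproducts by Proposition 2.5. Using (2) twice and distributivity, we obtain
$$(F^+U^+F^+X)(a,b)\;\cong\coprod_{(q_1,\dots,q_k)}\ \prod_{i=1}^kK\big(X[q_i]\big).$$
The coproduct is over lists of consecutive paths leading from $a$ to $b$, including the empty list when $a=b$. Under this isomorphism, $\varepsilon^+_{F^+X}$ is induced by concatenation of paths and the morphisms
$$\textstyle\prod_i\varepsilon_{X[q_i]}\colon\ \prod_iK(X[q_i])\longrightarrow\prod_iX[q_i]\cong X[q_1\cdots q_k].$$

Now consider the naturality square at $f\colon X\to Y$. Its index square is a pullback: for a path $r$ in $X$, each way of cutting $fr$ into consecutive pieces comes from exactly one way of cutting $r$.

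Its component squares are products of the naturality squares of $\varepsilon$ at the morphisms $f[q_i]$. Each $f[q_i]$ is a finite product of morphisms of the form $Fg$. So these squares are pullbacks, by (c) for $n$ and Proposition 3.2. $\square$

**Theorem 3.4.** *For every $n$, the monad $\mathsf T^{(n)}$ is cartesian.*

*Proof.* We have $T=UF$ and $\mu=U\varepsilon F$, and the right adjoint $U$ preserves pullbacks. Apply Proposition 3.3. $\square$

## 4 The initial operad with contraction

Fix $n$. In this section we unwind the definition of contraction, find the initial operad with contraction over $\mathbf{Set}$, and transport it to $\mathcal V$.

### 4.1 Operads and contractions

Put $Z=T1$. A **collection** is an object $\mathrm{ar}\colon P\to Z$ of $\mathcal G_n/Z$. Since $\mathsf T^{(n)}$ is cartesian, collections form a monoidal category [13, Chapter 4]. The unit $I$ is $\eta_1\colon1\to T1$. The product $P\otimes Q$ is the pullback of $\mathrm{ar}\colon P\to T1$ and $T!\colon TQ\to T1$, with arity
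$$P\otimes Q\longrightarrow TQ\xrightarrow{\ T\mathrm{ar}\ }TT1\xrightarrow{\ \mu_1\ }T1.$$
A **$\mathsf T^{(n)}$-operad** is a monoid $(P,e,m)$ in this category.

For $A\in\mathcal G_l$, let $\Sigma A\in\mathcal G_{l+1}$ have two objects $s,t$, with $\Sigma A(s,t)=A$ and all other homs $0$. Let $\varnothing$ be the graph without objects, and let $\bullet$ be the graph with one object and hom $0$.

**Definition 4.1** ([8, Definitions 8.1 and 8.2], following [9]). A **contraction** on a collection $P$ is a choice of diagonal filler for every commutative square from one of the morphisms
$$\Sigma^k(\varnothing\to\bullet)\quad(0\le k<n),\qquad\Sigma^n(0\to1),\qquad\Sigma^n(1+1\to1)$$
of $\mathcal G_n$ to $\mathrm{ar}\colon P\to Z$. The category $\mathbf{OC}(\mathcal V)$ consists of the operads with a contraction and the operad morphisms preserving the chosen fillers.

Let $X\in\mathcal G_n$ and $0\le k\le n$. A **$k$-boundary** of $X$ is a sequence $\partial=(a_0,b_0,\dots,a_{k-1},b_{k-1})$ in which $a_0,b_0$ are objects of $X$, $a_1,b_1$ are objects of $X(a_0,b_0)$, and so on. It determines an iterated hom $X(\partial)\in\mathcal G_{n-k}$, which is $X$ itself when $k=0$. A morphism $g\colon X\to Y$ induces $g_\partial\colon X(\partial)\to Y(g\partial)$.

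For $k<n$, a **$k$-cell** is a $k$-boundary $\partial$ together with an object of $X(\partial)$. For $k=n$, we call $X(\partial)\in\mathcal V$ a **top hom**.

**Proposition 4.2.** *A contraction on $P$ amounts to the data* (C1) *subject to the condition* (C2)*:*

- (C1) *for each $k$-boundary $\partial$ of $P$ with $k<n$, a section $\kappa_\partial$ of the function $\mathrm{ob}\,P(\partial)\to\mathrm{ob}\,Z(\mathrm{ar}\,\partial)$;*
- (C2) *for each $n$-boundary $\partial$ of $P$, the function $\mathcal V(1,\mathrm{ar}_\partial)$ is bijective.*

*A morphism of collections preserves contractions if and only if it commutes with the sections in* (C1).

*Proof.* A morphism $\Sigma^kA\to P$ is a $k$-boundary $\partial$ together with a morphism $A\to P(\partial)$. So a square from $\Sigma^kj$ to $\mathrm{ar}$ is a $k$-boundary $\partial$ together with a square from $j$ to $\mathrm{ar}_\partial$, and the fillers correspond.

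For $j=(\varnothing\to\bullet)$, a choice of fillers is a section as in (C1). For $j=(0\to1)$, it is a section of $\mathcal V(1,\mathrm{ar}_\partial)$. For $j=(1+1\to1)$, fillers always exist exactly when $\mathcal V(1,\mathrm{ar}_\partial)$ is injective. Thus fillers of the last two kinds can be chosen exactly when (C2) holds. They are then unique, so every morphism of collections preserves them. $\square$

### 4.2 The case of sets

In this subsection $\mathcal V=\mathbf{Set}$, and the elements of the top homs are called **$n$-cells**. A subgraph is a set of cells which contains the cells in the boundary of each of its members. A graph is **finite** or **countable** if its set of cells is. For an $n$-boundary $\partial$ of an operad with contraction, we write $\kappa_\partial$ for the inverse of the bijection in (C2).

**Proposition 4.3.** *If $X$ is countable, so is $TX$. For any $X$, each cell of $TX$ lies in the image of $TY\to TX$ for some finite subgraph $Y\subseteq X$.*

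*Proof.* This is clear for $n=0$. In dimension $n+1$, the $0$-cells of $T^+X$ are those of $X$. Since $U$ preserves products and coproducts, (2) shows that a $(k+1)$-cell of $T^+X$ is a path $p$ together with a $k$-cell $c_i$ of $T(X(p_{i-1},p_i))$ for each step of $p$. Countability follows by induction.

By induction again, each $c_i$ comes from a finite subgraph $Y_i\subseteq X(p_{i-1},p_i)$. Let $Y$ have the vertices of $p$ as its objects, and let $Y(a,b)$ be the union of the $Y_i$ with $(p_{i-1},p_i)=(a,b)$. $\square$

In particular, $Z$ is countable.

**Proposition 4.4.** *The category $\mathbf{OC}(\mathbf{Set})$ has an initial object $L$.*

*Proof.* Let $P\in\mathbf{OC}(\mathbf{Set})$. Call a subgraph $S\subseteq P$ **closed** if it contains:

- the image of $e\colon I\to P$;
- the image of $S\otimes S\to P\otimes P\xrightarrow{m}P$;
- the cell $\kappa_\partial(z)$, for each boundary $\partial$ in $S$ and each $z$ in the domain of $\kappa_\partial$.

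A closed subgraph inherits an operad structure and a contraction, and its inclusion is a morphism of $\mathbf{OC}(\mathbf{Set})$.

Let $S_0$ be empty. Let $S_{i+1}$ be the subgraph generated by $S_i$ and the cells listed above for $S=S_i$. By Proposition 4.3, every $S_i$ is countable. Put $P^\circ=\bigcup_iS_i$.

Every boundary in $P^\circ$ lies in some $S_i$. A cell of $P^\circ\otimes P^\circ$ is a compatible pair of a cell of $P^\circ$ and a cell of $TP^\circ$, so by Proposition 4.3 it comes from some $S_i\otimes S_i$. Hence $P^\circ$ is closed. It is countable, and by construction it lies in every closed subgraph.

The countable objects of $\mathbf{OC}(\mathbf{Set})$ have a small set of representatives $(P_j)_j$ up to isomorphism. Let $W$ be their fibre product over $Z$. It is an operad, with unit and multiplication induced by $I\to P_j$ and $W\otimes W\to P_j\otimes P_j\to P_j$. It has the contraction $\kappa_\partial(z)=(\kappa_{\partial_j}(z))_j$, where $\partial_j$ is the projection of $\partial$. The projections $W\to P_j$ preserve this structure.

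Put $L=W^\circ$. For any $P$, choose $j$ with $P_j\cong P^\circ$. This gives a morphism
$$L\subseteq W\longrightarrow P_j\cong P^\circ\subseteq P.$$
If $u,v\colon L\to P$ are two morphisms, the cells on which they agree form a closed subgraph of $L$, and hence of $W$. This subgraph must be all of $L$, so $u=v$. $\square$

### 4.3 The general case

Assume now that $\mathcal V$ is locally small. We keep the letter $Z$ for $T1\in n\text{-}\mathbf{Gph}$.

The functor $\Delta\colon\mathbf{Set}\to\mathcal V$ given by $\Delta S=\coprod_S1$ is left adjoint to $\Gamma=\mathcal V(1,-)$. It preserves the terminal object, and it preserves pullbacks by (S). Applying $\Delta$ and $\Gamma$ to top homs gives an adjunction
$$\Delta\colon n\text{-}\mathbf{Gph}\rightleftarrows\mathcal G_n\colon\Gamma,$$
whose left adjoint preserves finite limits.

**Proposition 4.5.** *There is a natural isomorphism $T\Delta\cong\Delta T$ compatible with units and multiplications.*

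*Proof.* By induction on $n$, applying $\Delta$ to homs also gives functors $\Delta\colon n\text{-}\mathbf{Cat}\to\mathcal C_n$ with $U\Delta=\Delta U$. They preserve finite products and small coproducts, by the descriptions in Section 2. Let $\theta\colon F\Delta\Rightarrow\Delta F$ be the mate of this equality, characterised by $U\theta\circ\eta\Delta=\Delta\eta$.

For $n=0$, $\theta$ is the identity. In dimension $n+1$, it is the identity on objects and is given on homs by
$$\coprod_p\prod_iF\Delta X(p_{i-1},p_i)\xrightarrow{\ \coprod\prod\theta\ }\coprod_p\prod_i\Delta FX(p_{i-1},p_i)\cong\Delta\coprod_p\prod_iFX(p_{i-1},p_i),$$
since this formula respects concatenation and satisfies the characterising equation. So $\theta$ is invertible by induction.

As a mate, $\theta$ also satisfies $\Delta\varepsilon\circ\theta U=\varepsilon\Delta$. The two equations make $U\theta$ compatible with units and multiplications. $\square$

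We may therefore identify $T1\in\mathcal G_n$ with $\Delta Z$. The monoidal structure on collections is built from the monad and finite limits, so
$$\Delta\colon n\text{-}\mathbf{Gph}/Z\longrightarrow\mathcal G_n/\Delta Z$$
is strong monoidal. It has the right adjoint
$$RP=Z\times_{\Gamma\Delta Z}\Gamma P,$$
where the pullback is along the unit $Z\to\Gamma\Delta Z$.

An adjunction whose left adjoint is strong monoidal lifts to the categories of monoids [10]. Concretely, if $P$ is an operad, then $RP$ is an operad whose unit and multiplication are the transposes of
$$\Delta I\cong I\to P\qquad\text{and}\qquad\Delta(RP\otimes RP)\cong\Delta RP\otimes\Delta RP\to P\otimes P\to P.$$
A morphism $Q\to RP$ is an operad morphism exactly when its transpose $\Delta Q\to P$ is.

**Proposition 4.6.** *The adjunction $\Delta\dashv R$ lifts to an adjunction $\mathbf{OC}(\mathbf{Set})\rightleftarrows\mathbf{OC}(\mathcal V)$.*

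*Proof.* The functors $\Delta$ and $\Gamma$ alter only top homs, and the unit and counit of $\Delta\dashv\Gamma$ are identities on cells of dimension less than $n$. Hence $Q$ and $\Delta Q$ have the same cells and arities in these dimensions, and so do $P$ and $RP$. A morphism $Q\to RP$ and its transpose act in the same way on these cells.

Thus the data (C1) carry over unchanged from $Q$ to $\Delta Q$ and from $P$ to $RP$. A morphism commutes with these data if and only if its transpose does. By Proposition 4.2, it remains only to check (C2). Let $\partial$ be an $n$-boundary.

If $Q$ satisfies (C2), then $Q(\partial)\to Z(\mathrm{ar}\,\partial)$ is a bijection. Its image under $\Delta$ is an isomorphism, so $\Delta Q$ satisfies (C2).

If $P$ satisfies (C2), then $\Gamma P(\partial)\to\Gamma\Delta Z(\mathrm{ar}\,\partial)$ is a bijection. The function $(RP)(\partial)\to Z(\mathrm{ar}\,\partial)$ is a pullback of it, so $RP$ satisfies (C2). $\square$

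**Theorem 4.7.** *Let $\mathcal V$ be a locally small extensive category with finite limits. For every $n$, the category $\mathbf{OC}(\mathcal V)$ has an initial object, namely $\Delta L$.*

*Proof.* Left adjoints preserve initial objects. Apply Propositions 4.4 and 4.6. $\square$

This completes the proof of the theorem in the introduction. The **weak $n$-dimensional $\mathcal V$-categories** of [8] are therefore the models of $\Delta L$.

**Example 4.8.** The category of topological spaces satisfies the hypotheses of Theorem 4.7 but is not locally presentable. Its operad is $L$, with the discrete topology on the top homs.

Two variants of Definition 4.1 are also covered.

First, [8, Section 8.3] suggests using the morphisms $0\to X$ and $X+X\to X$, for $X$ in a strong generator, in place of $0\to1$ and $1+1\to1$. Condition (C2) then says that each $\mathrm{ar}_\partial$ on top homs is invertible. The resulting category is a full subcategory of $\mathbf{OC}(\mathcal V)$ containing $\Delta L$, so it has the same initial object.

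Second, Leinster's contractions do not choose a $0$-cell, whereas those of [8] do; see [9] for the difference. For $n\ge1$, one obtains his convention by omitting $k=0$ from (C1). The proofs then go through unchanged.

## 5 Related work

The statements we have proved are due to Cottrell, Fujii and Power [6, 8] under the hypotheses noted in the introduction. For sets, they go back to Batanin [1] and Leinster [13].

The material of Section 2 is standard. Property (S) is the familiar left exactness of the coproduct functor on families, and it replaces several separate propositions of [8, Chapter 6]. Proposition 2.5 is a version of the closure results proved there.

The induction along formula (2) is also known. Leinster [13, Appendix F] and Cheng [5] organise it through distributive laws, and Weber [15] through multitensors. Section 3 is a compressed form of that induction, carried out directly on the adjunction as in [8]. The proof in [8] strengthens the induction hypothesis to products of $m$ free objects, and verifies it by two computations with multiply indexed coproducts. Proposition 3.2, an instance of the usual pasting argument for pullbacks, makes that strengthening unnecessary.

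Over sets, Leinster [13, Appendix G] obtains the initial operad from Kelly's theorem. Cheng [4] constructs it by interleaving free operads and free contractions one dimension at a time. Dean, Finster, Markakis, Reutter and Vicary [7] recover it from an inductive description of computads. These last two approaches describe its cells, which Proposition 4.4 does not attempt. Our proof of that proposition is Freyd's initial object argument [14, Section V.6], with the countable objects as a solution set.

The formulation of contractions by fillers is Garner's [9]. The uniqueness of fillers in the top dimension is already part of Leinster's definition for finite $n$. We have not found the reduction in Section 4.3 in the literature, nor its two consequences: the formula $\Delta L$ for the enriched operad, and the removal of local presentability.

## 6 Conclusion

Extensivity enters the construction of weak $n$-dimensional $\mathcal V$-categories only through property (S). This property makes the free strict monad cartesian, and it makes the copower functor $\mathbf{Set}\to\mathcal V$ preserve finite limits. The initial operad with contraction then comes from sets, where countability suffices to construct it.

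## References

[1] M. A. Batanin. Monoidal globular categories as a natural environment for the theory of weak $n$-categories. *Adv. Math.* 136 (1998), 39–103.

[2] J. Bourke and R. Garner. Algebraic weak factorisation systems I: accessible AWFS. *J. Pure Appl. Algebra* 220 (2016), 108–147.

[3] A. Carboni, S. Lack and R. F. C. Walters. Introduction to extensive and distributive categories. *J. Pure Appl. Algebra* 84 (1993), 145–158.

[4] E. Cheng. Monad interleaving: a construction of the operad for Leinster's weak $\omega$-categories. arXiv:math/0309336.

[5] E. Cheng. Iterated distributive laws. arXiv:0710.1120.

[6] T. Cottrell, S. Fujii and J. Power. Higher dimensional categories: induction on extensivity. *Electron. Notes Theor. Comput. Sci.* 341 (2018).

[7] C. J. Dean, E. Finster, I. Markakis, D. Reutter and J. Vicary. Computads for weak $\omega$-categories as an inductive type. arXiv:2208.08719.

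[8] S. Fujii. *Foundations of Algebraic Theories and Higher Dimensional Categories.* Doctoral thesis, University of Tokyo. arXiv:1903.07030.

[9] R. Garner. A homotopy-theoretic universal property of Leinster's operad for weak $\omega$-categories. arXiv:0804.2663.

[10] G. M. Kelly. Doctrinal adjunction. In *Category Seminar*, Lecture Notes in Math. 420, Springer, 1974, 257–280.

[11] G. M. Kelly. A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on. *Bull. Austral. Math. Soc.* 22 (1980), 1–83.

[12] G. M. Kelly and S. Lack. $\mathcal V$-Cat is locally presentable or locally bounded if $\mathcal V$ is so. *Theory Appl. Categ.* 8 (2001), 555–575.

[13] T. Leinster. *Higher Operads, Higher Categories.* Cambridge University Press, 2004. arXiv:math/0305049.

[14] S. Mac Lane. *Categories for the Working Mathematician.* Second edition, Springer, 1998.

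[15] M. Weber. Multitensors as monads on categories of enriched graphs. arXiv:1106.1977.

[16] H. Wolff. $V$-cat and $V$-graph. *J. Pure Appl. Algebra* 4 (1974), 123–135.
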